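# Reconstructing particle masses from displaced vertices with an unknown missing momentum resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We measure the masses of a long-lived particle and its invisible daughter in events with two displaced vertices, without a production model or a model for the shape of the missing momentum error. For each mass hypothesis, the vertices allow four values of the total transverse momentum, which form a parallelogram. Extending it to a lattice gives a statistic that is exactly symmetric at the true masses, whichever corner is correct, provided the error is symmetric about zero. This yields confidence regions with guaranteed coverage for any number $N$ of events. For a fixed visible mass and exact tracking, we obtain a closed-form estimator that converges as $N^{-1/2}$ for Gaussian errors of any width. As the resolution improves, a second estimator attains a lower bound that holds even with perfect timing. We also show that small tracking errors bias a joint fit of the two masses only at second order.

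## 1 Introduction

Feebly coupled dark matter could be produced at the LHC in the decays of long-lived particles, and ATLAS and CMS both search for displaced vertices with missing transverse momentum [1, 2]. A first signal would contain few events, and its production mechanism would be unknown. We would then want mass measurements whose errors can be trusted without a simulation of that signal.

Park and Zhao [3] showed that two displaced vertices fix the parent and daughter masses in each event, up to a discrete ambiguity. Cottin [4] included detector effects and estimated the masses by the first percentile of the smeared solutions. With about $10^4$ events this gives $(2.2,\,49.1)$ GeV for true masses of $(1,\,50)$ GeV, and the confidence regions are calibrated on a simulated model. Bae, Park and Zhang [5] filter out half of the solutions and assess the errors with pseudo-experiments. Flowers et al. [6] remove the ambiguity with precision timing, which was also considered by Chang and Luty [7]. These works solve each event separately, and none gives a guarantee of coverage, convergence or optimality.

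In this work we supply all three, without timing. We obtain confidence regions that are valid for every $N$, every production mechanism and every symmetric missing momentum error, including anisotropic and heavy-tailed ones. We construct estimators on which this error leaves no bias as $N$ grows. For a fixed visible mass, we also find the best possible precision and show that it is approached without timing.

The twofold solution at a single vertex is familiar from $B$ physics [8]. Confidence regions from sign changes go back to Fisher and were developed for regression in Ref. [9]. Error symmetry has also been used to identify mixtures whose components share one error law [10]. The new ingredient here is the lattice construction, which allows the error law and the probabilities of the four solutions to differ from event to event.

Section 2 describes the kinematics and Section 3 states the results. We conclude in Section 4 and give the derivations in the appendices. The work is analytic throughout.

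## 2 Kinematics of displaced events

We use the topology of Ref. [4]. Two parents $\chi_2$ of mass $M$ travel in straight lines from the primary vertex. They decay at $\mathbf r$ and $\mathbf r'$, each to an invisible $\chi_1$ of mass $m$ and a visible system, $V$ or $V'$. We call $v=(\mathbf r,\mathbf r',p_V,p_{V'})$ the *tracker data*, where $p_V$ and $p_{V'}$ are four-momenta. The total transverse momentum of the parents is

$$\mathbf P=(\mathbf p_V+\mathbf p_{V'})_T+\mathbf p_T^{\rm miss}.$$

We write $\theta=(M,m^2)$, with true value $\theta_0$. Trial values obey $M>0$ and $m^2<M^2$. We allow negative $m^2$, so that a massless daughter is an interior point.

At the first vertex define

$$e=\frac{M^2-m^2+m_V^2}{2M},\qquad p_\parallel=\mathbf p_V\cdot\hat{\mathbf r},\qquad \mu^2=E_V^2-p_\parallel^2 .$$

Here $e$ is the energy of $V$ in the parent rest frame. As shown in Appendix A,

$$\mathbf p_{\chi_2}=M(u_0\pm u_1)\,\hat{\mathbf r},\qquad u_0=\frac{e\,p_\parallel}{\mu^2},\qquad u_1=\frac{E_V\sqrt{e^2-\mu^2}}{\mu^2}.\tag{2.1}$$

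For a hypothesis with $e<\mu$ we set $u_1=0$. Primes denote the second vertex, and $\hat{\mathbf r}_T$ is the transverse projection of $\hat{\mathbf r}$. Define

$$\mathbf c_{jl}=M(u_0\hat{\mathbf r}_T+u_0'\hat{\mathbf r}'_T)+j\,\mathbf a+l\,\mathbf b,\qquad \mathbf a=Mu_1\hat{\mathbf r}_T,\qquad \mathbf b=Mu_1'\hat{\mathbf r}'_T.\tag{2.2}$$

At the true masses, $\mathbf P$ is one of the four corners $\mathbf c_{ss'}$, with $s,s'=\pm1$, of a parallelogram. We do not know which.

We now let $j$ and $l$ run over all odd integers. The points $\mathbf c_{jl}$ then form a lattice whose smallest spacing is

$$\ell=2\inf|j\mathbf a+l\mathbf b|,$$

where the infimum is over integer pairs $(j,l)\neq(0,0)$. We label each lattice point by the corner $([j],[l])$, where $[j]=\pm1$ equals $j$ modulo 4.

Fix a momentum scale $R$ and a smooth function $0\le h\le1$, with $h(x)=1$ for $x\le0.9$ and $h(x)=0$ for $x\ge1$. Put

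$$\boldsymbol\psi(\mathbf x)=\mathbf x\,h(|\mathbf x|/R),\qquad \omega=\prod_{(j,l)\ne(0,0)}h\!\left(\frac{R}{|j\mathbf a+l\mathbf b|}\right).$$

The weight $\omega$ vanishes for $\ell\le2R$ and equals one for $\ell\ge2R/0.9$. With the $2\times2$ matrices $J_{ss'}=\partial\mathbf c_{ss'}/\partial\theta$, our statistic is

$$T(\mathbf x,v;\theta)=\omega\sum_{j,l\ \rm odd}J_{[j][l]}^{\mathsf T}\,\boldsymbol\psi(\mathbf x-\mathbf c_{jl}).\tag{2.3}$$

It is set to zero when $\omega=0$, and otherwise at most one term contributes. Near a corner it is $\omega$ times the usual least-squares score for that corner.

The key property is that $T$ is odd about all four corners at once:

$$T(\mathbf c_{ss'}-\boldsymbol\delta,v;\theta)=-T(\mathbf c_{ss'}+\boldsymbol\delta,v;\theta)\qquad\text{for all }\boldsymbol\delta,\ s,\ s'.\tag{2.4}$$

Indeed, reflection through $\mathbf c_{ss'}$ sends $(j,l)$ to $(2s-j,\,2s'-l)$. For odd $j$ we have $2s-j\equiv j \pmod 4$, so the reflection permutes the lattice and preserves the labels. Since $\boldsymbol\psi$ is odd, (2.4) follows.

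The extra lattice points cannot be avoided. Suppose a function has zero mean at each corner for every symmetric error. Taking errors $\pm\boldsymbol\delta$ shows that it obeys (2.4), and composing two reflections shows that it has periods $4\mathbf a$ and $4\mathbf b$. The score of a fit to the nearest of the four corners is not periodic, so it is biased for some symmetric errors.

## 3 Detector effects and results

The measured total momentum is $\tilde{\mathbf P}=\mathbf P+\boldsymbol\delta$. The displaced tracks cancel in this sum, so $\boldsymbol\delta$ is the error on the prompt recoil. We consider $N$ signal events and make one assumption about these errors.

> **(S)** Given the true events and the tracker measurements, the errors $\boldsymbol\delta_i$ are independent, and each has the same distribution as $-\boldsymbol\delta_i$.

Each distribution may depend on its event in any way. Cuts on the displaced tracks and vertices are allowed, as with a displaced-lepton trigger. A cut on the measured missing momentum would in general violate (S).

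Let $T_i=T(\tilde{\mathbf P}_i,v_i;\theta)$. For signs $\tau\in\{\pm1\}^N$ define

$$Q(\tau)=\Big(\sum_i\tau_iT_i\Big)^{\mathsf T}\Big(\sum_iT_iT_i^{\mathsf T}\Big)^{+}\Big(\sum_i\tau_iT_i\Big),$$

where $+$ denotes the pseudo-inverse. Let $p(\theta)$ be the fraction of sign choices with $Q(\tau)\ge Q(1,\dots,1)$.

This test can also accept distant hypotheses, for example those whose lattices are too fine. To remove them we use a rough upper bound $\rho$ on the r.m.s. of each $|\boldsymbol\delta_i|$, given its event. Define

$$G(\theta)=\frac1N\sum_i\min\Big(R,\ \min_{s,s'}|\tilde{\mathbf P}_i-\mathbf c_{i,ss'}|\Big),$$

$$\mathcal C=\Big\{\theta:\ p(\theta)>\alpha,\quad G(\theta)\le\rho+R\sqrt{\ln(1/\beta)/(2N)}\Big\}.\tag{3.1}$$

**Result 1 (coverage).** *Assume (S) and exact tracker data. For every $N$, every production mechanism and every decay distribution, $\Pr[p(\theta_0)>\alpha]\ge1-\alpha$. If the bound $\rho$ holds, $\mathcal C$ contains $\theta_0$ with probability at least $1-\alpha-\beta$.*

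With tracking errors, take any set that contains the true tracker data with probability $1-\beta'$, and form the union of the regions (3.1) over this set. The coverage is then at least $1-\alpha-\beta-\beta'$.

We next ask how precise the method is. From here on, the selected events and their errors are independent and identically distributed, and the bound $\rho$ holds. The true and measured tracker data lie in a compact set $K$ on which the visible masses, visible energies and transverse displacements are positive. The trial masses range over a compact set with $\theta_0$ in its interior.

Brackets denote expectation values, and $O_P(x_N)$ is a term whose ratio to $x_N$ is bounded in probability. We write $\eta>0$ for the rapidity of the first parent along $\hat{\mathbf r}$, and $z$ for the component of $\mathbf p_V$ along $\hat{\mathbf r}$ in the parent rest frame.

To include vertex and lepton smearing, let the measured tracker data be $v+\zeta$, with $\zeta$ independent of $\boldsymbol\delta$ given the true event. Measuring $v$ and $\theta$ in fixed reference units, we assume

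$$\langle|\zeta|^2\rangle\le\epsilon^2,\qquad \big\langle\,|\langle\zeta\mid\text{event}\rangle|\,\big\rangle\le\epsilon^2.\tag{3.2}$$

Using the measured data, let $\hat\theta$ be the zero of $\sum_iT_i$ nearest to a minimiser of $G$.

**Result 2 (joint fit).** *Assume (S) and (3.2). Suppose that $\omega>0$ with positive probability at $\theta_0$, and that $z$ has a continuous distribution given the parent momentum and $m_V$. There are constants $\rho_0,\epsilon_0,C>0$, independent of $N$ and of the error distributions, such that for $\rho\le\rho_0$ and $\epsilon\le\epsilon_0$,*

$$|\hat\theta-\theta_0|\le C\epsilon^2+O_P(N^{-1/2}).$$

*For $\epsilon=0$, all of $\mathcal C$ lies within $O_P(N^{-1/2})$ of $\theta_0$.*

The missing momentum error therefore contributes no limiting bias, even though it is held fixed as $N$ grows. This result allows $m_V$ to vary, so it covers three-body decays.

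The restriction to small $\rho$ can be removed when $m_V=m_{V'}$ is fixed, as in the benchmark of Ref. [4]. We now take the tracker data to be exact and use $(M,e)$ as parameters. Put $D=\hat{\mathbf r}_T\times\hat{\mathbf r}'_T$, where $\times$ is the scalar cross product in the transverse plane. We assume that decays at right angles to the flight direction are not suppressed: for some $d_0,\eta_0,f_0>0$ and all small $x>0$,

$$\Pr\big(|z|\le x,\ |D|\ge d_0,\ \eta\ge\eta_0\big)\ge f_0\,x.\tag{3.3}$$

The estimator has three explicit steps. First, let $\hat e$ be the largest $\mu$ among the $2N$ decays. Second, evaluate $u_0$ and $u_1$ at $\hat e$ and form

$$M_{\rm pre}=\frac{\sum D\,u_0\,(\tilde{\mathbf P}\times\hat{\mathbf r}'_T)}{\sum D^2u_0^2},\tag{3.4}$$

summing over the events with $u_1\le N^{-1/3}u_0$. Third, take one Newton step:

$$\hat M=M_{\rm pre}-\frac{\sum_it_i}{\sum_i\partial_Mt_i}\bigg|_{(M_{\rm pre},\,\hat e)},\qquad \hat m^2=\hat M^2-2\hat M\hat e+m_V^2.\tag{3.5}$$

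We consider two choices of $t$, both odd about all four corners:

$$t^{(1)}=g\,\sin\!\left(\frac{\pi\,\tilde{\mathbf P}\times\hat{\mathbf r}'_T}{MDu_1}-\frac{\pi(u_0+u_1)}{u_1}\right),\qquad t^{(2)}=\frac\omega M\sum_{j,l\ \rm odd}\mathbf c_{[j][l]}\cdot\boldsymbol\psi(\tilde{\mathbf P}-\mathbf c_{jl}).$$

Here $g=1-h(|D|u_1/u_{\min})$, with $u_{\min}>0$ chosen so that $g>0$ with positive probability.

**Result 3 (any resolution).** *Assume (S) and (3.3), and use $t^{(1)}$. Suppose that either*

- *given the event, $\boldsymbol\delta$ is Gaussian or a mixture of centred Gaussians, with any covariances and any finite $\rho$; or*
- *$\boldsymbol\delta$ has any symmetric distribution, with $\rho\le0.4\,Mu_{\min}$.*

*Then $\sqrt N(\hat M-M)$ and $\sqrt N(\hat m^2-m^2)$ converge to Gaussians with zero mean.*

Finally, we compare with timing. For fixed $m_V$, the parent velocities and visible momenta determine only $e$ [7]. Consider the models obtained by changing $M$ to $\bar M$, with $|\bar M-M|\le\Delta$, while keeping fixed $e$ and the joint distribution of parent velocities, decay points and visible momenta. They are all physical if $m>0$ and $\Delta$ is small enough. A method that assumes no production model must work for each of them.

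**Result 4 (optimal precision).** *Let $\boldsymbol\delta$ be Gaussian with variance $\sigma^2$ per component.*

*(a) Any estimator that uses $v$, $\tilde{\mathbf P}$ and the exact decay times has a worst-case mean-square error over these models of at least*

$$\left[\frac{N\langle|\mathbf P|^2\rangle}{M^2\sigma^2}+\frac{\pi^2}{\Delta^2}\right]^{-1}.\tag{3.6}$$

*(b) Assume (3.3) and use $t^{(2)}$, which needs no timing. Whenever the right side of (3.8) is below one, $\hat M$ is asymptotically Gaussian about $M$, with variance*

$$\frac1\kappa\,\frac{M^2\sigma^2}{N\langle|\mathbf P|^2\rangle}.\tag{3.7}$$

*With $x=0.9R/\sigma$ and $c_{\max}=\max_{s,s'}|\mathbf c_{ss'}|$, the efficiency $\kappa$ obeys*

$$\sqrt{1-\kappa}\le\left[\frac{\langle(1-\omega)^2|\mathbf P|^2\rangle}{\langle|\mathbf P|^2\rangle}+\Big(1+\frac{x^2}2\Big)\exp\Big(-\frac{x^2}2\Big)\right]^{1/2}+\frac R\sigma\left[\frac{\big\langle\omega^2c_{\max}^2\exp\big(-\frac{(\ell-R)^2}{2\sigma^2}\big)\big\rangle}{\langle|\mathbf P|^2\rangle}\right]^{1/2}.\tag{3.8}$$

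*If $\mathbf a\times\mathbf b\ne0$ in almost every event and $R=\sqrt{M\sigma}$, then $\kappa\to1$ as $\sigma\to0$.*

At large $N$, perfect timing can thus reduce the error on $M$ by at most a factor $1/\sqrt\kappa$. The first term of (3.8) measures the information lost in events whose lattice is too fine. The other terms are exponentially small in $R^2/\sigma^2$. Equation (3.6) also quantifies the need for recoil noted in Ref. [5]: events with $\mathbf P=0$ carry no information on $M$ at fixed $e$, even with timing.

## 4 Conclusions

The fourfold ambiguity in events with two displaced vertices has a reflection symmetry that can be used exactly. It gives confidence regions for the parent and daughter masses with guaranteed coverage, and estimators with no limiting bias from a symmetric missing momentum error. For a fixed visible mass, the relative error on $M$ approaches $\sigma/\sqrt{N\langle|\mathbf P|^2\rangle}$ as the resolution improves, which is also the limit for perfect timing.

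The method requires a sample free of background and a selection that respects (S), including a calibrated recoil scale. The sign test needs at least six events with $T_i\ne0$ to reject a hypothesis at 95% confidence. The thresholds in Result 2 are shown to exist but are not evaluated, and the precision statements are for large $N$. A detector simulation would be needed to compare the sizes of our regions with those of Refs. [4, 5] for a few tens of events. Their coverage needs no such study when the assumptions of Result 1 hold.

## A Kinematic equations

A boost from the parent rest frame gives

$$E_V=e\cosh\eta+z\sinh\eta,\qquad p_\parallel=e\sinh\eta+z\cosh\eta.\tag{A.1}$$

Hence $\mu^2=e^2-z^2$ and $e\,p_\parallel-zE_V=\mu^2\sinh\eta$. The parent momentum is $q=M\sinh\eta$, so substituting $z=\mp\sqrt{e^2-\mu^2}$ gives (2.1).

We need two consequences of the hypotheses of Result 2. Note that $\omega>0$ implies $D\ne0$, because $\ell=0$ when $\mathbf a$ and $\mathbf b$ are collinear.

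**(i) A false hypothesis fits an event with $D\neq0$ with probability zero.** Suppose the true $\mathbf P$ is a corner for a fixed $\bar\theta\ne\theta_0$. Since $D\ne0$, we have $q=\bar M(\bar u_0\pm\bar u_1)$.

If $\bar e\ge\mu$, write $p_\parallel=\mu\sinh y$, $E_V=\mu\cosh y$ and $\bar e=\mu\cosh\xi$. Then $q=\bar M\sinh(y\pm\xi)$, and so

$$E_V\sqrt{\bar M^2+q^2}-p_\parallel q=\bar M\bar e.$$

By (A.1), the left side is linear in $z$, with slope $\sinh\eta\,\big(\sqrt{\bar M^2+q^2}-\sqrt{M^2+q^2}\big)$. For $\bar M\ne M$ the equation fixes $z$. For $\bar M=M$ it gives $\bar e=e$, contradicting $\bar\theta\ne\theta_0$.

If $\bar e<\mu$, the condition is $(e^2-z^2)\,q=\bar M\bar e\,p_\parallel$, which is quadratic in $z$. In every case $z$ must take one of finitely many values determined by $q$ and $m_V$, and this has probability zero.

**(ii) The matrix $I=\langle\omega J^{\mathsf T}J\rangle$, evaluated at the true corner, is positive definite.** Fix a variation $d\theta\neq0$, and suppose $J\,d\theta=0$ in an event with $\omega>0$. Then $dq=0$. At fixed $v$, the relation $e=E_V\cosh\eta-p_\parallel\sinh\eta$ gives $de=-z\,d\eta$. Therefore

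$$0=z\,dq=z\sinh\eta\,dM-M\cosh\eta\,de.$$

If $dM=0$, then $de=0$ and hence $d\theta=0$, a contradiction. Otherwise $z$ is fixed by $\eta$ and $m_V$, which has probability zero.

## B Proofs of the results

### Coverage

Condition on the true events. By (2.4) and (S), the $T_i$ at $\theta_0$ are independent and symmetric. Thus $(\tau_iT_i)_i$ has the same distribution for every $\tau$, while $\sum_iT_iT_i^{\mathsf T}$ does not depend on $\tau$. Among the $2^N$ sign-changed versions of any data set, at most $\alpha2^N$ have $p\le\alpha$. Averaging over them gives $\Pr[p(\theta_0)\le\alpha]\le\alpha$.

The terms of $G(\theta_0)$ are independent, lie in $[0,R]$ and are at most $|\boldsymbol\delta_i|$, so their means are at most $\rho$. By Hoeffding's inequality [11], their average exceeds $\rho+x$ with probability at most $\exp(-2Nx^2/R^2)$. This proves Result 1.

### Smoothness

Near a point with $\ell<2R$, one factor of $\omega$ vanishes identically, and so does $T$. At a point with $\ell\ge2R$ we have $|\mathbf a|,|\mathbf b|\ge R$, so the square roots in (2.1) are smooth. Also $\mathbf a\times\mathbf b\ne0$, so the product defining $\omega$ and the sum (2.3) are locally finite. Hence $T$ is smooth everywhere.

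By compactness, $|\mathbf a\times\mathbf b|$ is bounded below where $\ell\ge2R$. The contributing term of (2.3) therefore has $|j|,|l|\le C(1+|\mathbf x|)$. Each derivative in $v$ or $\theta$ brings down at most one such index, so

$$\big|\partial_{\mathbf x}^{\,k}\,\partial_{(v,\theta)}^{\,n}T\big|\le C_{kn}(1+|\mathbf x|)^n.\tag{B.1}$$

These bounds hold on a neighbourhood of $K$, so the usual Taylor remainder bounds apply between any two points of $K$. The same bounds hold for $t^{(2)}$. They also hold for $t^{(1)}$, since $|D|u_1\ge0.9\,u_{\min}$ on the support of $g$.

### The joint fit

We use the uniform law of large numbers [12]: averages of a function that is continuous in a parameter on a compact set, and has an integrable envelope, converge uniformly to their expectations. Statements about the sample below hold with probability tending to one.

Let $\Psi_N=N^{-1}\sum_iT_i$ and $\Psi=\langle T\rangle$. Let $\Psi_0$ and $G_0$ be the expectations of $T$ and $G$ for a perfect detector. Primes on $\Psi$ denote Jacobians in $\theta$.

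*Bias.* Expand $T(\tilde{\mathbf P},v+\zeta;\theta_0)$ in $\zeta$. The leading term has zero mean by (2.4). By conditional independence, (3.2) and (B.1), the linear term and the remainder both have means of order $\epsilon^2$. Since $T$ is bounded,

$$|\Psi_N(\theta_0)|\le C\epsilon^2+O_P(N^{-1/2}).\tag{B.2}$$

*Slope.* For a perfect detector only the true corner contributes at $\theta_0$. There $\boldsymbol\psi$ vanishes and has unit Jacobian, so $\Psi_0'(\theta_0)=-I$. Let $\lambda$ be the smallest eigenvalue of $I$, which is positive by (ii). Choose a closed ball $B$ of radius $3\nu$ about $\theta_0$ on which $\|\Psi_0'+I\|\le\lambda/4$.

By (B.1), $\|\Psi'-\Psi_0'\|\le C(\rho+\epsilon)$ for small errors. For small enough $\rho_0$ and $\epsilon_0$, we therefore have $\|\Psi_N'+I\|\le\lambda/2$ on $B$. It follows that

$$|\Psi_N(\theta)-\Psi_N(\theta_0)|\ge\tfrac12\lambda\,|\theta-\theta_0|\qquad(\theta\in B).\tag{B.3}$$

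The map $\theta\mapsto\theta+I^{-1}\Psi_N(\theta)$ contracts distances in $B$ by a factor $1/2$. By (B.2), for small $\epsilon_0$ it maps the ball of radius $\nu$ into itself. So $\Psi_N$ has exactly one zero in $B$, and this zero lies within $\nu$ of $\theta_0$. Equations (B.2) and (B.3) give it the accuracy stated in Result 2.

*Choice of zero.* We have $G_0(\theta_0)=0$. By (i) and compactness, $G_0\ge\gamma$ for some $\gamma>0$ wherever $|\theta-\theta_0|\ge\nu$. The corners are uniformly continuous in $v$, so for small enough errors $\sup|G-G_0|<\gamma/3$. Every minimiser of $G$ is then closer than $\nu$ to $\theta_0$. It is closer than $2\nu$ to the zero just found, and farther than $2\nu$ from any zero outside $B$. That zero is therefore $\hat\theta$.

*Size of the region.* Let $\epsilon=0$ and $\rho_0<\gamma/3$. The condition on $G$ in (3.1) then removes all $\theta$ outside $B$. The average of $Q(\tau)$ over signs is the rank of $\sum_iT_iT_i^{\mathsf T}$, which is at most 2. By Markov's inequality, $p>\alpha$ implies $Q(1,\dots,1)<2/\alpha$, and hence

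$$|\Psi_N(\theta)|^2\le\frac{2\sup|T|^2}{\alpha N}.$$

Together with (B.2) and (B.3), this completes the proof of Result 2.

### The closed-form estimator

By (3.3), the smallest $|z|$ in the sample is $O_P(N^{-1})$. Since $e-\mu=z^2/(e+\mu)$, we have

$$0\le e-\hat e=O_P(N^{-2}).$$

Replacing $e$ by $\hat e$ thus changes $u_0$ and $u_1$ by $O_P(N^{-1})$, uniformly over the events.

Events with $|D|\ge d_0$, $\eta\ge\eta_0$ and $|z|$ below a small multiple of $N^{-1/3}$ enter (3.4), and they have $D^2u_0^2$ bounded below. By (3.3), the denominator of (3.4) is therefore at least of order $N^{2/3}$. In the numerator we substitute the exact relation

$$\tilde{\mathbf P}\times\hat{\mathbf r}'_T=MD(u_0+su_1)+\boldsymbol\delta\times\hat{\mathbf r}'_T.\tag{B.4}$$

The unknown sign $s$ shifts $M_{\rm pre}$ by at most $MN^{-1/3}$, and the error in $\hat e$ shifts it by $O_P(N^{-2/3})$. Given the true events, the noise contribution has zero mean and variance at most $\rho^2/\sum D^2u_0^2$. Hence $M_{\rm pre}-M=O_P(N^{-1/3})$.

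Let $A=\langle\partial_Mt\rangle$ at the true masses, and suppose $A\ne0$. By (B.1), sample averages of the first and second derivatives of $t$ are $O_P(1)$ near the true masses. A Taylor expansion of (3.5) gives

$$\hat M-M=-\frac{1+o_P(1)}{NA}\sum_it_i\Big|_{(M,e)}+O_P(N^{-2/3}).$$

The $t_i$ are bounded and have zero mean. So $\sqrt N(\hat M-M)$ tends to a centred Gaussian with variance $\langle t^2\rangle/A^2$. The limit for $\hat m^2$ follows from (3.5).

For $t^{(1)}$, equation (B.4) shows that the argument of the sine is $\pi(s-1)+\phi$, where

$$\phi=\frac{\pi\,\boldsymbol\delta\times\hat{\mathbf r}'_T}{MDu_1}.$$

Thus $t^{(1)}=g\sin\phi$ for either value of $s$. The $M$ derivative of the argument is $-(\pi\sinh\eta/u_1+\phi)/M$. The term $\phi\cos\phi$ averages to zero by (S), leaving

$$A=-\frac\pi M\Big\langle g\,\frac{\sinh\eta}{u_1}\,\cos\phi\Big\rangle.$$

For any mixture of centred Gaussians, the conditional mean of $\cos\phi$ is positive. For a general symmetric error it is at least $1-\pi^2\rho^2/[2(0.9Mu_{\min})^2]$, which is positive when $\rho\le0.4Mu_{\min}$. In both cases $A<0$, which proves Result 3.

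### Optimal precision

Put $\mathbf w=\mathbf P/M$, the sum of the transverse four-velocities of the parents. In the models of Result 4, the distribution of $\mathbf w$, the tracker data and the times does not depend on $\bar M$. The only dependence is through $\tilde{\mathbf P}=\bar M\mathbf w+\boldsymbol\delta$. Even if $\mathbf w$ is known, the Fisher information is $N\langle|\mathbf w|^2\rangle/\sigma^2$.

The van Trees inequality [13] applies to a smooth prior that vanishes at the ends of its interval. It bounds the prior-averaged mean-square error from below by the inverse of the summed Fisher informations of the data and the prior. The prior $\Delta^{-1}\cos^2[\pi(\bar M-M)/2\Delta]$ has information $\pi^2/\Delta^2$. This gives (3.6).

For part (b), write $t=t^{(2)}$ and $S=\mathbf w\cdot\boldsymbol\delta$. At fixed $v$ and $e$, the point $\bar M\mathbf w$ is a corner for every $\bar M$. Hence

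$$\int d^2\mathbf x\;t(\mathbf x,v;\bar M,e)\,\exp\big(-|\mathbf x-\bar M\mathbf w|^2/2\sigma^2\big)=0.$$

Differentiating at $\bar M=M$ gives $A=-\langle tS\rangle/\sigma^2$. Since $\langle S^2\rangle=\sigma^2\langle|\mathbf w|^2\rangle$, the variance $\langle t^2\rangle/(NA^2)$ equals (3.7), with

$$\kappa=\frac{\langle tS\rangle^2}{\langle t^2\rangle\langle S^2\rangle},\qquad 1-\kappa=\min_k\frac{\langle(S-kt)^2\rangle}{\langle S^2\rangle}\le\frac{\langle(S-t)^2\rangle}{\langle S^2\rangle}.$$

Now split

$$t=\omega\,h(|\boldsymbol\delta|/R)\,S+t_{\rm far},$$

where $t_{\rm far}$ comes from lattice points other than the true corner. The first part differs from $S$ by $(1-\omega)S$ when $|\boldsymbol\delta|\le x\sigma$, and by at most $|S|$ otherwise. For a two-dimensional Gaussian, the region $|\boldsymbol\delta|>x\sigma$ carries a fraction $(1+x^2/2)\exp(-x^2/2)$ of $\langle S^2\rangle$.

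The second part obeys $|t_{\rm far}|\le\omega Rc_{\max}/M$. It vanishes unless $|\boldsymbol\delta|>\ell-R$, which has probability $\exp[-(\ell-R)^2/2\sigma^2]$. The triangle inequality now gives (3.8). If its right side is below one, then $\kappa>0$ and $A\ne0$, as required.

Finally, take $R=\sqrt{M\sigma}$ and $\sigma\to0$. Then $\omega\to1$ in every event with $\mathbf a\times\mathbf b\ne0$, so the first term of (3.8) vanishes by dominated convergence. The other terms vanish because $R/\sigma\to\infty$ and $\ell-R>R$ wherever $\omega>0$. This proves Result 4.
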